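\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[On the syzygies of nodal hypersurfaces and Dwork's operator]
{On the syzygies of nodal hypersurfaces and Dwork's operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


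\subjclass[2020]{Primary 14J70, 13D02; Secondary 14B05, 13A35}

\keywords{nodal hypersurfaces, syzygies, Koszul complex, interpolation,
Dwork's operator}

\begin{abstract}
Dimca and Sticlaru used mixed Hodge theory to bound from below the degree of
a nontrivial Jacobian syzygy of a nodal hypersurface. We give a short
elementary proof of their theorem, in the sharper form found later by Dimca.

Polynomials of small degree which separate the nodes are written down by
selecting coefficients from multiples of a power of the equation. The
separation is checked $p$-adically, by the multinomial formula.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $f$ be a form of degree $d\geq 2$ in $S=\C[x_0,\dots,x_n]$, where
$n\geq 2$, and write $f_0,\dots,f_n$ for its partial derivatives. The
{\it Koszul complex} $K^*(f)$ consists of the polynomial differential forms on
$\C^{n+1}$, with differential $df\wedge$ and with the grading
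$\deg x_j=\deg dx_j=1$. Thus $H^n(K^*(f))_{n+r}$ is the space of {\it syzygies}
\begin{equation} \label{syz}
b_0f_0+\dots+b_nf_n=0, \qquad b_j\in S_r,
\end{equation}
modulo the {\it trivial} ones, which are the combinations of the relations
$f_jf_i-f_if_j=0$.

Assume that the hypersurface $D:f=0$ in $\PP^n$ has only nodes as
singularities. The main theorem of Dimca and Sticlaru, Theorem 2.1 in
\cite{DSt2}, says that $H^n(K^*(f))_m=0$ for $m\leq n_1d$ if $n=2n_1+1$, and
for $m\leq n_1d-1$ if $n=2n_1$. Their proof uses the pole order spectral
sequence, M.~Saito's comparison of the Hodge and pole order filtrations
\cite{Sa}, and the extension of Griffiths' theorem given in \cite{DSW}. Dimca
\cite{D2} enlarged the range to $m<nd/2$ for odd $n$ as well, and Dimca and
Saito treated weighted homogeneous singularities, see Theorem 9 in \cite{DS}.
A related bound on the position of the singular points follows from the
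vanishing theorem for Hodge ideals, see Corollary H in \cite{MP}. All these
arguments depend on mixed Hodge modules. For plane curves, Eisenbud and Ulrich
\cite{EU} gave an algebraic proof using the conductor, an ideal which does not
detect isolated singularities when $n\geq 3$. We know of no earlier elementary
proof for $n\geq 3$.

In this note we prove the vanishing for all $m<nd/2$ by a single argument for
both parities of $n$. It uses no Hodge theory, no resolution of singularities
and no sheaf cohomology. The only results taken for granted are textbook ones:
the Nullstellensatz, Hensel's lemma, Bertini's theorem and the basic properties
of regular sequences of forms.

In the second section we show that polynomials of degree at most $n(d-2)/2$
take arbitrary values at the nodes. The tool is Dwork's operator $\psi$ from
\cite{Dw}, a lift of the Cartier operator. Earlier work which uses this
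operator in a related way is listed in Remark \ref{rk:credit}.

In the third section we deduce the theorem. This step is a known consequence of
Cayley--Bacharach duality, see \cite{EGH}, Theorem 1.5 in \cite{DSt1} and
Theorem 3.1 in \cite{D1}, and we prove the one implication that is needed.

The final section is not part of the proof. It tests the bound on Chebyshev
hypersurfaces and shows that characteristic zero is essential.

We close this Introduction with some terminology. We write $x=(x_1,\dots,x_n)$
for the affine variables, $[t]$ for the integral part of $t$, and we set
$$\sigma=n(d-2).$$

\begin{definition} \label{def}
\noindent (i) A {\it node} of a polynomial $g(x)$ is a point $a$ at which $g$
and its partial derivatives $g_1,\dots,g_n$ vanish, while the Hessian
determinant $\Hess g(a)$ does not.

\noindent (ii) The {\it defect} $\defect S_k(\NN)$ of a finite set
$\NN\subset\C^n\subset\PP^n$ is the codimension, in the space of all functions
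on $\NN$, of the restrictions of the polynomials in $x$ of degree at most $k$.

\noindent (iii) Following \cite{DSt1}, $mdr(D)$ is the least $r$ for which
there is a nontrivial syzygy \eqref{syz}.
\end{definition}

\section{Dwork's operator and the nodes of a hypersurface} \label{sec2}

Let $p>n$ be a prime, necessarily odd, and set
$$s=\frac{n(p-1)}{2}.$$
For polynomials in $x$ with coefficients in any commutative ring, define
$$\psi\Big(\sum_\alpha c_\alpha x^\alpha\Big)
=\sum_\beta c_{p\beta+(p-1,\dots,p-1)}\,x^\beta .$$
If $\deg g\leq d$, then for any nonzero polynomial $h$ one has
\begin{equation} \label{deg}
\deg\psi(hg^s)\leq\frac{\deg h+sd-n(p-1)}{p}
\leq\frac{\sigma}{2}+\frac{\deg h}{p}.
\end{equation}
So, for $p$ large, the operation $h\mapsto\psi(hg^s)$ brings the degree down to
at most $\sigma/2$. The whole proof rests on the fact that it remembers the
values of $h$ at the nodes.

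\begin{lem} \label{lemA}
Let $a\in\Z_p^n$ be a node of $g\in\Z_p[x]$ such that $\Hess g(a)$ is a unit in
the ring $\Z_p$ of $p$-adic integers. Then there is a unit $u\in\Z_p$ such that
$$\frac{1}{s!}\,\psi(hg^s)(a)\in u\,h(a)+p\Z_p
\quad\text{for all } h\in\Z_p[x].$$
\end{lem}

\proof
The ring
$$B=\Z_p[x]/(x_1^p-a_1,\dots,x_n^p-a_n)$$
is a free $\Z_p$-module on the monomials $x^\gamma$ with $0\leq\gamma_i<p$. Let
$\lambda:B\to\Z_p$ be the coefficient of $(x_1\cdots x_n)^{p-1}$ in this basis.
Since $x^{p\beta+\gamma}=a^\beta x^\gamma$ in $B$, we have
\begin{equation} \label{lambda}
\psi(F)(a)=\lambda(F)\quad\text{for all } F\in\Z_p[x].
\end{equation}
Put $y_i=x_i-a_i$ and $Y=(y_1,\dots,y_n)\subset B$. Fermat's little theorem
gives
$$B/pB=\FF_p[y_1,\dots,y_n]/(y_1^p,\dots,y_n^p).$$
Hence the finite $\Z_p$-algebra $B$ is local, with maximal ideal $pB+Y$, and
\begin{equation} \label{frob}
z^p\in pB\quad\text{for all } z\in Y.
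\end{equation}

Taylor expansion at $a$ gives $g=\sum c_{ij}y_iy_j$ with
$c_{ij}=c_{ji}\in\Z_p[x]$, and $(2c_{ij}(a))$ is the Hessian matrix at $a$. So
$(c_{ij})$ is invertible over $B$. Over a local ring in which $2$ is a unit, an
invertible symmetric matrix is diagonalized by completing squares. Therefore
$$g=u_1z_1^2+\dots+u_nz_n^2\quad\text{in } B,$$
where the $u_i$ are units and $z_1,\dots,z_n$ generate $Y$. In the ring
$B[1/p]\supset B$, the multinomial formula reads
\begin{equation} \label{multi}
\frac{g^s}{s!}=\sum_{k_1+\dots+k_n=s}\ \prod_{i=1}^n
u_i^{k_i}\,\frac{z_i^{2k_i}}{k_i!}.
\end{equation}
For $k\leq s$ we have $k<p^2$, so the exponent of $p$ in $k!$ is $[k/p]$. By
\eqref{frob},
$$\frac{z_i^{2k}}{k!}\in p^{[2k/p]-[k/p]}B.$$
This element always lies in $B$, and it lies in $pB$ as soon as $2k\geq p$. As
the $k_i$ add up to $n(p-1)/2$, every term of \eqref{multi} is in $pB$, except
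the one where all $k_i$ equal $(p-1)/2$. Thus $g^s/s!$ belongs to $B$, and
modulo $pB$ it is a unit times $(z_1\cdots z_n)^{p-1}$.

By \eqref{frob} again, all the other monomials of degree $n(p-1)$ in the $z_i$
vanish in $B/pB$. Hence $g^s/s!$ generates the image of the ideal $Y^{n(p-1)}$
in $B/pB$. This image is the line $\FF_p\cdot(y_1\cdots y_n)^{p-1}$, and it is
annihilated by $Y$. Since $h-h(a)\in Y$, there is a unit $u\in\Z_p$,
independent of $h$, with
$$h\,\frac{g^s}{s!}\equiv u\,h(a)\,(y_1\cdots y_n)^{p-1} \pmod{pB}.$$
Now apply $\lambda$, using \eqref{lambda} and
$\lambda((y_1\cdots y_n)^{p-1})=1$.
\endproof

To pass from $\C$ to $\Z_p$ we use a weak form of the embedding theorem of Lech
\cite{Le} and Cassels \cite{Ca}. We recall its proof.

\begin{lem} \label{lemB}
If $A\subset\C$ is a finitely generated ring, then there is a ring homomorphism
$A\to\Z_p$ for infinitely many primes $p$.
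\end{lem}

\proof
By the Nullstellensatz, the quotient of $A\otimes\Q$ by a maximal ideal is a
number field, say $\Q[t]/(\phi)$ with $\phi\in\Z[t]$ monic and irreducible. So
$A$ maps to $\Z[1/M][t]/(\phi)$ for some integer $M>0$. The polynomial $\phi$
has a root modulo infinitely many primes $p$: this is clear if $c=\phi(0)$ is
zero, and otherwise it follows from $\phi(c\cdot k!)/c\equiv 1\pmod{k!}$ for
large $k$. If such a prime divides neither $M$ nor the discriminant of $\phi$,
then the root lifts to $\Z_p$ by Hensel's lemma, and we send $t$ to this lift.
\endproof

\begin{prop} \label{propA}
Let $\NN$ be a finite set of nodes of a polynomial $g\in\C[x]$ of degree at
most $d$. Then every function $\NN\to\C$ is the restriction of a polynomial of
degree at most $\sigma/2$.
\end{prop}

\proof
For each $a\in\NN$ choose $h_a\in\C[x]$, of any degree, equal to $1$ at $a$ and
to $0$ on the rest of $\NN$. Let $A\subset\C$ be the ring generated by the
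coefficients of $g$ and of the $h_a$, the coordinates of the points $a\in\NN$,
and the numbers $1/\Hess g(a)$. Lemma \ref{lemB} gives a homomorphism
$A\to\Z_p$ with $p>n$ and $p>2\deg h_a$ for all $a$. Set
$$q_a=\psi(h_ag^s)\in A[x].$$
By \eqref{deg} we have $2\deg q_a<\sigma+1$, that is, $\deg q_a\leq\sigma/2$.

Consider the square matrix $(q_a(a'))_{a,a'\in\NN}$ with entries in $A$. By
Lemma \ref{lemA}, its image over $\Z_p$ is $s!$ times a matrix whose reduction
modulo $p$ is diagonal and invertible. Its determinant thus has a nonzero image
in $\Z_p$, and so it is a nonzero complex number. Hence the $q_a$ restrict to a
basis of the space of functions on $\NN$.
\endproof

\begin{rk} \label{rk:credit}
\noindent (i) Proposition \ref{propA} makes no assumption on the other
singularities of the hypersurface $g=0$. They need not even be isolated.

\noindent (ii) For $n=2$ one has $s=p-1$, and modulo $p$ the map
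$h\mapsto\psi(hg^{p-1})$ is, up to a Frobenius twist, the formula of St\"ohr
and Voloch \cite{SV} for the Cartier operator of a plane curve. Producing
sections of controlled degree by the trace of Frobenius is a familiar technique
in characteristic $p$, see for instance \cite{Sch}. The action of $\psi$ on
powers of a polynomial, modulo higher powers of $p$, is studied by Beukers and
Vlasenko \cite{BV}. The idea that a lift of Frobenius can replace Hodge theory
in a vanishing theorem is due to Deligne, Illusie and Raynaud \cite{DI}. No
result of these papers is used here. What we have not found elsewhere is Lemma
\ref{lemA}, with the exponent $n(p-1)/2$ and the division by $s!$, and its use
for interpolation.
\end{rk}

\section{The socle and the syzygies of nodal hypersurfaces} \label{sec3}

Let $D:f=0$ be nodal, with singular set $\NN$. By Bertini's theorem we may
choose the coordinates so that the hyperplane $x_0=0$ misses $\NN$ and cuts $D$
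in a smooth hypersurface. Then $f_1,\dots,f_n,x_0$ have no common zero in
$\PP^n$, so they form a regular sequence. In particular, $x_0$ is not a zero
divisor in
$$R=S/(f_1,\dots,f_n).$$
The ring $R/x_0R$ is the quotient of $\C[x]$ by a regular sequence of $n$ forms
of degree $d-1$. By Macaulay's theorem, see for instance Theorem 6.19 in
\cite{V}, the socle of such a quotient, i.e.\ the annihilator of
$(x_1,\dots,x_n)$, is concentrated in degree $n(d-2)=\sigma$.

Set $g=f(1,x)$ and $J=(g_1,\dots,g_n)\subset\C[x]$. Since $g_i=f_i(1,x)$ and
$x_0$ is not a zero divisor in $R$, every form $W\in S$ satisfies
\begin{equation} \label{dehom}
W=0\text{ in } R \iff W(1,x)\in J.
\end{equation}

\begin{lem} \label{lemC}
Let $a\in\C^n$ and let $w\in\C[x]$ have degree less than $\sigma$. If
$(x_i-a_i)w\in J$ for $i=1,\dots,n$, then $w\in J$.
\end{lem}

\proof
Otherwise the homogenization of $w$ is nonzero in $R$, and by \eqref{dehom} it
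is annihilated by all the $x_i-a_ix_0$. Write it as $x_0^kW$, with $W\in R$
homogeneous and $W\notin x_0R$. Then $(x_i-a_ix_0)W=0$ for all $i$. So $W$
gives a nonzero element of the socle of $R/x_0R$ of degree less than $\sigma$,
a contradiction.
\endproof

Consider now a syzygy \eqref{syz} of degree $r<\sigma/2$, and put
$b=b_0(1,x)$. Euler's formula gives $d\cdot b_0f=x_0b_0f_0=0$ in $R$, and hence
$gb\in J$. The ideal $I=J+(g)$ has zero set $\NN$. It is the full ideal of
$\NN$, because $g_1,\dots,g_n$ generate the maximal ideal of the local ring at
each node. Thus
\begin{equation} \label{Ib}
hb\in J\quad\text{for every polynomial $h$ vanishing on }\NN.
\end{equation}

By Proposition \ref{propA}, for each $a\in\NN$ there is a polynomial $e_a$ of
degree at most $\sigma/2$, equal to $1$ at $a$ and to $0$ at the other nodes.
We have $(x_i-a_i)e_ab\in J$ by \eqref{Ib}, and $\deg(e_ab)<\sigma$. So
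$e_ab\in J$ by Lemma \ref{lemC}. Since also $(1-\sum_a e_a)b\in J$ by
\eqref{Ib}, we conclude that $b\in J$.

By \eqref{dehom}, this means that $b_0=v_1f_1+\dots+v_nf_n$ for some forms
$v_j$. Subtracting from \eqref{syz} the trivial syzygy
$\sum_j v_j(f_jf_0-f_0f_j)=0$ leaves a syzygy involving only $f_1,\dots,f_n$.
These form a regular sequence, so that syzygy is trivial too. Finally, for
$m=n+r$ the inequality $r<\sigma/2$ is the same as $m<nd/2$. We have proved the
theorem of Dimca and Sticlaru \cite{DSt2}, together with its improvement by
Dimca \cite{D2}.

\begin{thm} \label{thmA}
If $D:f=0$ is a nodal hypersurface of degree $d$ in $\PP^n$, then
$$H^n(K^*(f))_m=0\quad\text{for all } m<\frac{nd}{2}.$$
In particular, this vanishing holds

\smallskip

\noindent (i) for $m\leq n_1d$, when $n=2n_1+1$ is odd;

\smallskip

\noindent (ii) for $m\leq n_1d-1$, when $n=2n_1$ is even.
\end{thm}

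In the language of Definition \ref{def}, Theorem \ref{thmA} and Proposition
\ref{propA} read as follows.

\begin{cor} \label{corA}
A nodal hypersurface $D$ of degree $d$ in $\PP^n$, with singular set $\NN$,
satisfies
$$mdr(D)\geq\frac{n(d-2)}{2}\quad\text{and}\quad
\defect S_k(\NN)=0\ \text{ for } k\geq\left[\frac{n(d-2)}{2}\right].$$
\end{cor}

\section{Two tests: Chebyshev hypersurfaces and characteristic $p$}
\label{sec4}

The bound in Theorem \ref{thmA} is known to be optimal, see \cite{D2} and
\cite{DS}. For even $n$, Conjecture 3.3 in \cite{DSt2} predicts that it is
attained by the Chebyshev hypersurfaces, and this can be checked by hand.

\begin{ex} \label{ex:cheb}
Let $n$ be even and $d\geq 3$. Let $f$ be the homogenization of
$T_d(x_1)+\dots+T_d(x_n)$, where $T_d(\cos\theta)=\cos(d\theta)$. The
hypersurface $D:f=0$ is nodal, since it is smooth at infinity and the critical
points of $T_d$ are nondegenerate. The polynomial $T_d(x_1)+T_d(x_2)$ vanishes
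on the ellipse $(\cos\theta,\cos(\theta+\pi/d))$, so it has a quadratic factor.
Hence
$$f=F_1F_2+\dots+F_{n-1}F_n$$
for some forms $F_i$ of positive degree. The $n$-form
$\omega=dF_1\wedge\dots\wedge dF_n$ has degree $nd/2$ and satisfies
$df\wedge\omega=0$. The $F_i$ have a common zero in $\PP^n$, which is a
singular point of $D$. As it is a node, the $dF_i$ are linearly independent
there. So $\omega$ does not vanish at this point, whereas every form
$df\wedge\eta$ does. Therefore $H^n(K^*(f))_{nd/2}\neq 0$.
\end{ex}

For $n\geq 3$ the number $s!$ is divisible by $p$, so the proof of Lemma
\ref{lemA} cannot be carried out over $\FF_p$. In fact Proposition \ref{propA}
is false in positive characteristic.

\begin{ex} \label{ex:charp}
Over an algebraically closed field of odd characteristic $p$, take $d=p+1$ and
$$g=\sum_{i=1}^n(2x_i^{p+1}-x_i^2)-1,\qquad Q=\sum_{i=1}^n x_i^2-1.$$
Then $g_i=2(x_i^p-x_i)$, so the singular points of $g=0$ are nodes, and they
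form the nonempty set $\NN=\{a\in\FF_p^n : Q(a)=0\}$. The values on $\FF_p^n$
of a polynomial of degree less than $n(p-1)$ add up to zero. Applying this to
$(1-Q^{p-1})h$, as in the proof of the Chevalley--Warning theorem, we get
$$\sum_{a\in\NN}h(a)=0\quad\text{whenever } \deg h<(n-2)(p-1).$$
For $n\geq 5$ this range includes all degrees up to $\sigma/2=n(p-1)/2$.
\end{ex}

\end{document}
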